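\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\title{Unitarity bounds on the transition form factor $\pi^0\to\gamma\gamma^*$\\
at large momentum transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The pion transition form factor enters the standard model predictions for the muon $g-2$ and for
the decay $\pi^0\to e^+e^-$. Its growth at large $Q^2$, seen by BABAR, has been described by models
in which $Q^2F$ rises logarithmically. We bound the nonperturbative contribution of the real photon
by the $e^+e^-$ annihilation cross section and the pion structure function. If the structure
function vanishes as any positive power of $1-x$, the asymptotics for a real photon is fixed by that
for two highly virtual ones. Factorization for two hard photons then excludes logarithmic growth,
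with or without QCD evolution, and in QCD it implies the Brodsky--Lepage limit. At
$Q^2=10$--$30$ GeV$^2$ we obtain two-sided bounds. The upper one is more than ten times below the
Terazawa--West bound and reaches the level of the data.
\end{abstract}

Two precise low-energy tests of the standard model depend on the coupling of the neutral pion to
virtual photons. For the muon anomalous magnetic moment, experiment and theory now differ by
$(38\pm63)\cdot10^{-11}$ \cite{WP}. For the rare pion decay, the dispersive prediction is \cite{HHKL}
\begin{equation}
B(\pi^0\to e^+e^-)=(6.25\pm0.03)\cdot10^{-8}.
\end{equation}
Both calculations use the transition form factor $F(Q^2,q^2)$, where $Q^2$ and $q^2$ are the
spacelike photon virtualities. Part of their uncertainty comes from the behavior of $F(Q^2,0)$ at
large $Q^2$.

Perturbative factorization gives the Brodsky--Lepage (BL) limit \cite{BL}
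\begin{equation}
Q^2F(Q^2,0)\to2f_\pi=0.185\ \mathrm{GeV},\qquad f_\pi=92.3\ \mathrm{MeV}.
\label{BL}
\end{equation}
The two measurements that extend to 40 GeV$^2$ disagree on whether this limit is approached. The
central fits of BABAR \cite{BABAR} and Belle \cite{Belle} are, in GeV units,
\begin{equation}
Q^2F^{\rm BABAR}=0.182\,(Q^2/10)^{0.25},\qquad
Q^2F^{\rm Belle}=0.209\,Q^2/(Q^2+2.2).
\label{fits}
\end{equation}
Dorokhov \cite{Dorokhov} showed that the BABAR data are described equally well by a constituent quark
loop, for which $Q^2F\sim\ln^2Q^2$, and by Radyushkin's flat, non-evolving distribution amplitude
\cite{Rad}, for which $Q^2F\sim\ln Q^2$ (see also \cite{Polyakov}). A nonperturbative modification of
(\ref{BL}) has also been suggested in the Dyson--Schwinger approach \cite{EFWW}.

Higher orders of perturbation theory do not decide this question, because a real photon interacts
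at large distances. The leading-twist coefficient function is known to three loops \cite{N3LO}, but
the soft contribution added to it comes from light-cone sum rules, which assume a form for the
hadronic spectral density \cite{Khod,ABOP}. The only model-independent bound known to us is that of
Terazawa and West (TW), $|F(Q^2,0)|\le{\rm const}/Q$ \cite{Terazawa,West}. For
$Q^2=10$--$40$ GeV$^2$, Ruiz Arriola and Broniowski \cite{AB} evaluated it as
\begin{equation}
Q^2|F(Q^2,0)|<0.75\,Q,
\label{TW}
\end{equation}
an order of magnitude above the data. It allows both logarithmic models.

We apply the TW inequality only to the part of the form factor that cannot be reached with virtual
photons. This gives three results. The first, Eq.~(\ref{logs}), strengthens the TW asymptotics using
only the short-distance operator product expansion (OPE). The second, Eq.~(\ref{main}), is the main
one. It uses the vanishing of the structure function at threshold, and together with factorization
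for two hard photons it gains a full power of $Q$. The third, Eq.~(\ref{window}), is a two-sided
bound at finite $Q^2$. The starting inequality (\ref{point}) is that of \cite{Terazawa,West}, and
West also used it to bound corrections to vector dominance. A related link between Schwarz
inequalities and threshold behavior was drawn for the nucleon by Broadhurst \cite{Broadhurst}. The
idea of reaching the real photon from the doubly virtual OPE is due to Khodjamirian \cite{Khod}.

\medskip
We first rederive the starting inequality to fix its normalization. With
$j_\mu=\sum_f e_f\bar\psi_f\gamma_\mu\psi_f$ and $k_1+k_2=p$, the form factor is defined by
\begin{equation}
i\int d^4z\,e^{ik_1z}\langle0|Tj_\mu(z)j_\nu(0)|\pi^0(p)\rangle
=\epsilon_{\mu\nu\alpha\beta}k_1^\alpha k_2^\beta\,F(-k_1^2,-k_2^2).
\end{equation}
Throughout we assume the usual dispersion relation at fixed $k_2^2=-Q^2<0$. Its once-subtracted
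form is sufficient:
\begin{equation}
F(Q^2,0)-F(Q^2,q^2)=\int_{4m_\pi^2}^\infty ds\,\rho(s,Q^2)\left(\frac1s-\frac1{s+q^2}\right).
\label{disp}
\end{equation}
No intermediate state can carry the spacelike momentum $k_2$, so at $k_1^2=s$
\begin{equation}
\pi\rho\,\epsilon_{\mu\nu\alpha\beta}k_1^\alpha k_2^\beta
={\sum_n}'\langle0|j_\mu|n\rangle\langle n|j_\nu|\pi^0\rangle,\qquad
{\sum_n}'\equiv\frac12\sum_n(2\pi)^4\delta^4(k_1-p_n).
\label{unit}
\end{equation}
We use the Bjorken variable $x$ and its massless analog $y$,
\begin{equation}
x=\frac{Q^2}{s+Q^2-m_\pi^2},\qquad y=\frac{Q^2}{s+Q^2}\le x .
\end{equation}
In the rest frame of $k_1$, with $\mathbf p$ along the third axis,
\begin{align}
&|\epsilon_{12\alpha\beta}k_1^\alpha k_2^\beta|=\sqrt s\,|\mathbf p|
=\frac{Q^2}{2x}\sqrt{1+\frac{4m_\pi^2x^2}{Q^2}}\ \ge\ \frac{Q^2}{2x},\nonumber\\
&{\sum_n}'|\langle0|j_1|n\rangle|^2=\frac{sR(s)}{12\pi},\qquad
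{\sum_n}'|\langle n|j_2|\pi^0\rangle|^2=2\pi F_1(x,Q^2).
\end{align}
Here $R$ is the hadronic ratio in $e^+e^-$ annihilation. $F_1$ is the transverse structure function
of the pion, equal to $\frac12\sum_f e_f^2(q_f+\bar q_f)$ in the parton model. The Schwarz inequality
applied to (\ref{unit}) gives
\begin{equation}
Q^2|\rho(s,Q^2)|\le x\left[\frac{2\,s\,R(s)F_1(x,Q^2)}{3\pi^2}\right]^{1/2}.
\label{point}
\end{equation}

For a weight $w(s)=g(s)h(s)$ define
\begin{equation}
Z[w]=Q^2\int\frac{ds}{s}\,w(s)\,\rho(s,Q^2).
\end{equation}
We insert (\ref{point}), use the Schwarz inequality once more and note that $x^2ds=Q^2|dx|$. Then
\begin{equation}
|Z[w]|^2\le\frac{2Q^2}{3\pi^2}\int\frac{ds}{s}\,R\,g^2\ \int dx\,F_1\,h^2 .
\label{master}
\end{equation}
The TW bound corresponds to $w=1$. We shall instead use weights that decrease at large $s$, chosen
so that $Q^2F(Q^2,0)-Z[w]$ involves only virtual photons.

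\medskip
The first choice is a polynomial in $y$. Consider the Taylor coefficients at the symmetric point,
\begin{equation}
A_k=\frac{Q^{2k+2}}{k!}\left(-\frac{\partial}{\partial q^2}\right)^kF(Q^2,q^2)\Big|_{q^2=Q^2}.
\end{equation}
They are given by the short-distance OPE and stay bounded as $Q^2\to\infty$. From (\ref{disp}) and
$Q^2/s=y/(1-y)$ one finds $Z[y]=Q^2F(Q^2,0)-A_0$, and $Z[y^k-y^{k+1}]=A_k$ for $k\ge1$. Hence, for
any polynomial $w$ that vanishes at $y=0$ and equals one at $y=1$,
\begin{equation}
Q^2F(Q^2,0)=\sum_kc_kA_k+Z[w],\qquad \sum_kc_ky^k=\frac{1-w}{1-y}.
\label{poly}
\end{equation}

Take $w=y^m$, $g=y^{1/2}$ and $h=y^{m-1/2}$. The first integral in (\ref{master}) is $O(\ln Q^2)$.
The second is at most $\int dx\,x^{2m-1}F_1$. By the OPE this moment is $O((\ln Q^2)^{-\eta_m})$,
where $\eta_m$ is proportional to the lowest twist-two anomalous dimension of spin $2m$ and grows
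like $\ln m$ \cite{GW}. Since $m$ is arbitrary, we obtain the first result:
\begin{equation}
F(Q^2,0)=O\!\left(\frac1{Q\,(\ln Q^2)^{A}}\right)\qquad\text{for every }A.
\label{logs}
\end{equation}

\medskip
To gain a power of $Q$ we need information on the threshold region. We assume that, for some
$\beta>0$ and some constants $C$ and $S_0$,
\begin{equation}
\Omega(S,Q^2)\equiv\int_{s<S}dx\,F_1(x,Q^2)\le C\left(\frac S{Q^2}\right)^{1+\beta}
\label{thr}
\end{equation}
for all $S\ge S_0$ and all large $Q^2$. This is the behavior $F_1\lesssim(1-x)^\beta$, averaged over
the resonances. For $S\ge Q^2$ it already follows from the boundedness of $\int dx\,xF_1$, since
$x\ge Q^2/2S$ in the integration region. For $S\ll Q^2$ it is a hypothesis on an inclusive cross
section. Quark counting gives $\beta=2$ \cite{FJ}, and a fit to lattice moments gives
$\beta=0.97\pm0.17$ at the scale 2 GeV \cite{Francis}. Any positive value is enough for us.

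The second choice of weight is
\begin{equation}
w=W(s/q^2),\qquad W(t)=\prod_{j=1}^N\frac1{1+t/j},
\end{equation}
with an integer $N>1+\beta$ and with $q^2\ge S_0$. Partial fractions give
$w/s=\sum_{j=0}^N(-1)^j\binom Nj/(s+jq^2)$. Therefore (\ref{disp}) implies
\begin{equation}
Z[w]=Q^2F(Q^2,0)-\sum_{j=1}^Nb_j\,Q^2F(Q^2,jq^2),\qquad
b_j=(-1)^{j+1}\binom Nj,\qquad\sum_{j=1}^Nb_j=1 .
\end{equation}
Put $g=h=\sqrt w$ in (\ref{master}). The first integral, $\ell(q^2)=\int ds\,R\,w/s$, does not depend
on $Q^2$ and grows like $\ln q^2$. In the second we write $W(t)=\int_t^\infty dt'\,|W'(t')|$ and use
(\ref{thr}) together with the monotonicity of $\Omega$ in $S$:
\begin{equation}
\int dx\,F_1w=\int_0^\infty dt\,|W'(t)|\,\Omega(tq^2,Q^2)
\le C\left(\frac{q^2}{Q^2}\right)^{1+\beta}\int_0^\infty dt\,|W'(t)|\max(1,t)^{1+\beta}.
\end{equation}
The last integral converges because $|W'|=O(t^{-N-1})$. This proves the main result.
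\emph{If (\ref{thr}) holds, then for all $q^2\ge S_0$ and all large $Q^2$}
\begin{equation}
\Big|\,Q^2F(Q^2,0)-\sum_{j=1}^Nb_j\,Q^2F(Q^2,jq^2)\Big|
\le C'\sqrt{\ell(q^2)}\ \frac{q^{1+\beta}}{Q^{\beta}},
\label{main}
\end{equation}
\emph{with $C'$ independent of $q$ and $Q$.}

The right-hand side still falls as a power of $Q$ when the second photon becomes hard,
\begin{equation}
q\propto Q^\gamma,\qquad 0<\gamma<\frac{\beta}{1+\beta}.
\label{gamma}
\end{equation}
Thus the real photon can be replaced by highly virtual ones, and its hadronic structure does not
affect the leading asymptotics. We have used no model of $\rho$, no assumption on its sign and no
property of the distribution amplitude.

\medskip
Let us apply (\ref{main}) to QCD. For two hard photons we take as input the standard light-cone
factorization formula \cite{BL,Khod}
\begin{equation}
Q^2F(Q^2,q^2)=\frac{2f_\pi}3\int_0^1\frac{du\,\varphi(u,\mu)}{u+\bar u\,q^2/Q^2}+o(1),
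\qquad\bar u=1-u,\quad q\le\mu\le Q.
\label{fact}
\end{equation}
The exchanged quark has virtuality at least $q^2$, and the input is that the radiative and
higher-twist corrections vanish in the limit (\ref{gamma}). The radiative corrections are known to
two loops \cite{NNLO}. The normalized distribution amplitude evolves as \cite{BL,ER}
\begin{equation}
\varphi(u,\mu)=6u\bar u\sum_{n\ \rm even}a_n(\mu)\,C_n^{3/2}(2u-1),\qquad
a_n(\mu)=a_n(\mu_0)\left[\frac{\alpha_s(\mu)}{\alpha_s(\mu_0)}\right]^{\nu_n},
\label{erbl}
\end{equation}
where $a_0=1$, $\nu_0=0$, and the other $\nu_n$ are positive and grow like $\ln n$.

Let $\varphi(u,\mu_0)$ be any integrable function, for example a flat one. Since
$|C_n^{3/2}|\le(n+1)(n+2)/2$, orthogonality gives $a_n(\mu_0)=O(n)$. The $n$th term of the integral
in (\ref{fact}) is then at most ${\rm const}\cdot n^3[\alpha_s(\mu)/\alpha_s(\mu_0)]^{\nu_n}$,
uniformly in $q^2/Q^2$. By dominated convergence the sum over $n\ge2$ tends to zero, while the $n=0$
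term tends to 3. Each $Q^2F(Q^2,jq^2)$ in (\ref{main}) therefore tends to $2f_\pi$. As $\sum b_j=1$,
\emph{the BL limit (\ref{BL}) for a real photon follows from (\ref{thr}) and (\ref{fact}).}

Next suppose, as in \cite{Rad}, that there is no evolution. We allow any scaling function $G$ and
any power $\varepsilon>0$ in the corrections:
\begin{equation}
\left|Q^2F(Q^2,q^2)-G(q^2/Q^2)\right|\le{\rm const}\cdot q^{-\varepsilon},\qquad S_0\le q^2\le Q^2 .
\label{scal}
\end{equation}
Write $I(Q^2)=Q^2F(Q^2,0)$, and apply (\ref{main}) at $(Q^2,q^2)$ and at $(\lambda Q^2,\lambda q^2)$
with $1\le\lambda\le2$. The same sum $\sum b_jG(jq^2/Q^2)$ appears in both cases. With the choice
(\ref{gamma}),
\begin{equation}
|I(\lambda Q^2)-I(Q^2)|\le{\rm const}\left(\sqrt\ell\;q^{1+\beta}Q^{-\beta}+q^{-\varepsilon}\right)
=O(Q^{-\kappa})
\end{equation}
for some $\kappa>0$. Over successive doublings of $Q^2$ these increments are bounded by a convergent
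geometric series. So \emph{$Q^2F(Q^2,0)$ has a finite limit even without evolution.} By (\ref{main}),
$\sum b_jG(j\delta)$ tends to the same limit as $\delta\to0$. For a flat amplitude
$G(\delta)=\frac23f_\pi\ln(1/\delta)/(1-\delta)$, and this sum diverges. A flat non-evolving amplitude
is thus incompatible with (\ref{thr}), whatever regulator is used for the real photon.

The quark loop of \cite{Dorokhov} can be tested without any factorization formula. For quark mass
$M_Q$ and $m_\pi\to0$ its spectral density is
\begin{equation}
\rho(s,Q^2)=\frac{M_Q^2}{2\pi^2f_\pi(s+Q^2)}\ln\frac{1+\zeta}{1-\zeta},\qquad
\zeta=\sqrt{1-4M_Q^2/s},\qquad s>4M_Q^2 .
\end{equation}
At fixed $q^2$ the left-hand side of (\ref{main}) then tends to a positive constant, while the
right-hand side tends to zero. This model is also incompatible with (\ref{thr}).

The condition $\beta>0$ cannot be relaxed to $\beta=0$. To see this, set $m_\pi=0$, take
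$\rho=\frac23f_\pi\,\theta(s-\sigma)/(s+Q^2)$, and let $R$ and $F_1$ be constant for $s>\sigma$, with
$RF_1=2\pi^2f_\pi^2/(3\sigma)$. Then (\ref{point}) and (\ref{scal}) hold, and (\ref{thr}) holds with
$\beta=0$. The unsubtracted dispersion integral gives $Q^2F(Q^2,0)=\frac23f_\pi\ln(1+Q^2/\sigma)$,
which is the logarithmic growth of \cite{Rad}.

\medskip
We now turn to finite $Q^2$, where (\ref{thr}) is not needed and we neglect $m_\pi^2/Q^2$. Isospin
improves the constant in (\ref{master}). By $G$ parity one current in (\ref{unit}) is isovector ($V$)
and the other isoscalar ($S$), and (\ref{master}) applies to each of the two assignments separately.
If quark-disconnected diagrams are neglected (the Zweig rule), then under the integrals
\begin{equation}
R^V=9R^S\equiv\tfrac32\,r(s),\qquad F_1^V=9F_1^S\equiv\tfrac14\,v(x,Q^2).
\end{equation}
In the parton model $r=1$, and $v$ is the $u+\bar u$ distribution of the $\pi^+$. The two bounds are
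equal, and their sum gives
\begin{equation}
|Z[w]|^2\le\frac{Q^2}{9\pi^2}\int\frac{ds}s\,r\,g^2\int dx\,v\,h^2 .
\label{iso}
\end{equation}

In (\ref{poly}) we take $w=y^3U_d(y)$. Here $U_d$ is the polynomial of degree $d$ with $U_d(1)=1$ and
the smallest norm, $\int_0^1dy\,U_d^2=(d+1)^{-2}$. We need
\begin{align}
U_3&=\tfrac14(35y^3-45y^2+15y-1),\nonumber\\
U_5&=\tfrac16(462y^5-1050y^4+840y^3-280y^2+35y-1).
\end{align}
We use (\ref{iso}) once with $h^2=y^5$ and once with $h^2=y^5/(1-y)$. Since $ds/s=|dy|/[y(1-y)]$, the
third result is
\begin{equation}
\left|Q^2F(Q^2,0)-T_d\right|\le\frac Q{3\pi}\,
\min\left\{\sqrt{LM},\ \frac{\sqrt{\bar rK}}{d+1}\right\},\qquad T_d=\sum_kc_kA_k,
\label{window}
\end{equation}
where
\begin{align}
L&=\int_0^1dy\,\frac{r\,U_d^2}{1-y},& \bar r&=(d+1)^2\int_0^1dy\,r\,U_d^2,\nonumber\\
M&=\int_0^1dx\,x^5v,& K&=\int_0^1dx\,\frac{x^5v}{1-x}.
\end{align}
The four integrals are inclusive observables. At leading twist $T_d$ contains only finitely many
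Gegenbauer moments, so no truncation of the series (\ref{erbl}) is involved.

To evaluate $T_d$ we use the known OPE \cite{Khod,SY,ABOP}, keeping the one-loop and twist-four terms
for the asymptotic amplitudes. With $\bar y=1-y$,
\begin{equation}
A_k=\frac{2f_\pi}3\int_0^1dy\,y^k\left[\varphi(y,Q)
+\frac{2\alpha_s}{\pi}\,y\bar y\left(\frac{\pi^2}3-5-\ln^2\frac{\bar y}y\right)
-(k+1)\frac{80\,\delta_\pi^2}{3Q^2}\,y^2\bar y^2\right].
\label{ope}
\end{equation}
The coefficients $c_k$ are $(1,1,1,\frac54,-\frac52,\frac{35}4)$ for $d=3$ and
$(1,1,1,\frac76,-\frac{14}3,42,-98,77)$ for $d=5$. The mean of $\ln^2(\bar y/y)$ with the weight
$(y\bar y)^j$ is $\pi^2/3-2\sum_{i=1}^ji^{-2}$, and the other integrals are beta functions. We find
\begin{align}
T_3&=\tfrac23f_\pi\left[2.630-3.09\,\frac{\alpha_s}\pi+1.139\,a_2+0.126\,a_4
-5.90\,\frac{\delta_\pi^2}{Q^2}\right],\nonumber\\
T_5&=\tfrac23f_\pi\left[2.833-3.71\,\frac{\alpha_s}\pi+2.005\,a_2+0.774\,a_4+0.080\,a_6
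-7.41\,\frac{\delta_\pi^2}{Q^2}\right].
\end{align}
Near $s=0$ the weights fall off on the scales $Q^2/10.5$ and $Q^2/20.5$. To keep this scale at about
1 GeV$^2$ or more, we use $d=3$ at $Q^2=10$ GeV$^2$ and $d=5$ at 20 and 30 GeV$^2$.

The numbers in the Table evaluate (\ref{window}) with the following approximate inputs. The lattice
values at 2 GeV are $a_2=0.134(20)$, $a_4=0.058(29)$ and $a_6=0.029(18)$ \cite{LPC}. We evolve them
with $\nu_{2,4,6}=0.67,\,0.97,\,1.17$ and $\alpha_s=0.30,\,0.25,\,0.22,\,0.21$ at
$4,\,10,\,20,\,30$ GeV$^2$, and we take $\delta_\pi^2=0.2$ GeV$^2$ \cite{Khod}. We estimate the
uncertainty of $T_d$, including the terms omitted from (\ref{ope}), at 0.01 GeV.

The measured ratio $r$ is represented well enough by the $\rho$ peak and a continuum,
\begin{equation}
r(s)=3.2\,m_\rho^2\,\delta(s-m_\rho^2)+1.1\,\theta(s-1.5\ \mathrm{GeV}^2),
\end{equation}
where $3.2=6\pi\Gamma(\rho\to e^+e^-)/(\alpha^2m_\rho)$. For the three rows of the Table this gives
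$L=1.20,\,1.01,\,1.55$. It gives $\bar r$ between 1.2 and 1.3, and we use 1.3.

The lattice fit of \cite{Francis}, obtained at $m_\pi\simeq411$ MeV, is close to
$v=\frac34x^{-1/2}(1-x)$, for which $M=0.021$ and $K=0.14$. Evolution lowers these values, while
radiative and higher-twist corrections can raise them. We therefore double them and use $M=0.04$ and
$K=0.3$. The directly computed ratio $\langle x^5\rangle/\langle x\rangle=0.158(39)$ \cite{Francis},
with $\langle x\rangle\simeq0.25$, also gives $M\simeq0.04$. The estimate of $M$ is the safer of the
two, because $M$ is fixed by local operators. The estimate of $K$ relies on duality in the resonance
region.

\begin{table}[htb]
\caption{Bounds on $Q^2F(Q^2,0)$ in GeV, compared with the fits (\ref{fits}). The $\pm$ entries are
half-widths of the allowed interval (\ref{window}), not statistical errors. The numbers in brackets
are the smallest $K$ compatible with each fit.}
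\centering\small\medskip
\begin{tabular}{|c|c|c|c|c|c|}\hline
$Q^2$, GeV$^2$ & TW bound \cite{AB} & $M=0.04$ & $K=0.3$ & BABAR & Belle\\\hline
10 & $<2.4$ & $0.148\pm0.074$ & $0.148\pm0.052$ & $0.182\ [0.13]$ & $0.171\ [0.06]$\\\hline
20 & $<3.4$ & $0.169\pm0.095$ & $0.169\pm0.049$ & $0.216\ [0.27]$ & $0.188\ [0.04]$\\\hline
30 & $<4.1$ & $0.171\pm0.145$ & $0.171\pm0.060$ & $0.240\ [0.38]$ & $0.195\ [0.05]$\\\hline
\end{tabular}
\end{table}

We see that $M$ alone lowers the upper bound (\ref{TW}) by a factor of 11--13 and also supplies a
lower bound. The bound based on $K$ begins to separate the two experiments. At 30 GeV$^2$ it reads
$Q^2F\le0.21$ GeV for the parton value $K=0.14$, and $Q^2F\le0.23$ GeV for $K=0.3$. The Belle fit
satisfies both. The BABAR fit requires $K\ge0.38$, almost three times the parton value. This does not
exclude the BABAR measurement: its points above 20 GeV$^2$ have errors of 10--20\%, and $K$ has not
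been measured. It shows that the BABAR growth, if real, must come with an excess in inclusive
scattering on the pion near threshold.

It was suggested in \cite{Dorokhov} that the pion may have different asymptotics from the $\eta$ and
$\eta'$ because its quarks are almost massless. No quark mass enters the derivation of (\ref{main}).
Given factorization for two hard photons, light quarks could produce logarithmic growth only if the
pion structure function violated (\ref{thr}) for every $\beta>0$.

These results support the use of the BL asymptotics in the calculations of the muon $g-2$ and of
$\pi^0\to e^+e^-$, which we have not re-evaluated here. The bounds at finite $Q^2$ will become firmer
with high moments of the pion structure function at the physical pion mass and with large-$x$ data
from Jefferson Lab and the Electron-Ion Collider. They can then be confronted with a new measurement
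of the form factor at Belle II.

\end{document}
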